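\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fluctuations of LSS of deformed Wigner matrices: a short proof]{A short proof of the Gaussian fluctuations of linear spectral statistics of deformed Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dallaporta and F\'evrier proved that the linear spectral statistics of the sum of a Wigner matrix and a deterministic diagonal matrix have Gaussian fluctuations, and they computed the limiting bias with respect to a free convolution. We give a short self-contained proof of their theorem. Building on Shcherbina's characteristic function method, we derive the bias, the covariance and the Gaussian law from one exact identity for the trace of the resolvent. No truncation, martingale central limit theorem, cumulant expansion or local law is needed. The proof gives slightly more than the original statement: the entries need not be identically distributed, and the bias converges for test functions in $\mathcal{C}_c^5(\R)$ rather than $\mathcal{C}_c^7(\R)$.
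\end{abstract}

\maketitle

\section{Introduction}

Wigner's theorem \cite{Wigner} is a law of large numbers for eigenvalues. If $W_N$ is an $N\times N$ Hermitian matrix with independent centred entries of variance $\sigma^2/N$, then the average of a bounded continuous function over the spectrum of $W_N$ converges to its integral against the semicircular distribution of variance $\sigma^2$. Such averages are called linear spectral statistics.

For smooth test functions and entries with four moments, these statistics have Gaussian fluctuations of order $1/N$. This was shown in \cite{KKP} for the functions
\[
\varphi_z(\lambda):=(z-\lambda)^{-1},\qquad z\in\C\setminus\R,
\]
whose integrals against a finite measure $m$ form its Stieltjes transform $G_m(z):=\int\varphi_z\,dm$. Other test functions were reached through the joint density of the eigenvalues in the Gaussian case \cite{Johansson}, through the martingale central limit theorem \cite{BaiYao,BaoXie}, and through a differential equation for the characteristic function \cite{LytovaPastur,Shcherbina}.

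We are concerned with the deformed matrix $X_N=W_N+D_N$, where $D_N$ is deterministic, real and diagonal, and its empirical spectral measure $\nu_N$ tends weakly to $\nu_\infty$. Pastur \cite{Pastur} showed that there is a unique probability measure $\rho$ on $\R$ such that
\begin{equation}\label{pastur}
G_\rho(z)=G_{\nu_\infty}(\omega(z)),\qquad \omega(z):=z-\sigma^2G_\rho(z),\qquad z\in\C\setminus\R,
\end{equation}
and that the empirical spectral measure $\mu_N$ of $X_N$ converges to $\rho$. In the language of free probability, $\rho$ is the free convolution of $\nu_\infty$ with a semicircular distribution and $\omega$ is the subordination function \cite{Biane}. Let $\sigma_N^2$ be the variance of the off-diagonal entries of $W_N$, and define $\rho_N$ and $\omega_N$ by \eqref{pastur} with $N\sigma_N^2$ and $\nu_N$ in place of $\sigma^2$ and $\nu_\infty$. The object of study is
\[
Z_N(\varphi):=N\Big(\int\varphi\,d\mu_N-\int\varphi\,d\rho_N\Big).
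\]

Ji and Lee \cite{JiLee} found the limit of $Z_N(\varphi)$ when the entries have moments of all orders, $\rho$ is supported on one interval and there are no outliers. Dallaporta and F\'evrier \cite{DF} needed only $4+\varepsilon$ moments, imposed no condition on the supports, and allowed any real value of $\E[W_{ij}^2]$. Both papers use the martingale method, which was later carried over to polynomials in $W_N$ and $D_N$ in \cite{BCDF}. Li, Schnelli and Xu \cite{LSX} reached mesoscopic scales by cumulant expansions and a local law, for subexponential entries and a one-interval support. Polynomial statistics are treated combinatorially in \cite{MMPS}.

The limits depend on the parameters $\sigma^2,\tau,\kappa,s^2$ of the entries, defined in Section \ref{sec:model}. Put
\begin{align}
I(z,w)&:=\int\frac{\nu_\infty(d\lambda)}{(\omega(z)-\lambda)(\omega(w)-\lambda)},\notag\\
\Phi(u)&:=(s^2-\sigma^2-\tau)u+\frac{\kappa}{2}u^2-\log(1-\sigma^2u)-\log(1-\tau u),\qquad |u|<\sigma^{-2},\notag\\
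\Gamma(z,w)&:=\partial_z\partial_w\,\Phi(I(z,w)),\label{Gamma}\\
\beta(z)&:=-\frac{\omega''(z)}{2\sigma^2\omega'(z)^2}\Big[s^2-\sigma^2-\tau+\frac{\sigma^2\tau\,\omega'(z)}{\tau+(\sigma^2-\tau)\omega'(z)}+\frac{\kappa}{\sigma^2}\Big(1-\frac1{\omega'(z)}\Big)\Big].\label{beta}
\end{align}
Section \ref{sec:subordination} shows that these expressions are well defined. For $r>1/2$, let $\cH_r$ be the Sobolev space with norm
\[
\|\varphi\|_{\cH_r}^2:=\int_\R(1+2|t|)^{2r}|\hat\varphi(t)|^2\,dt,\qquad \hat\varphi(t):=\int_\R e^{-it\lambda}\varphi(\lambda)\,d\lambda .
\]
Its elements have integrable Fourier transforms, and we identify them with their continuous versions. We prove the following theorem.

\begin{thm}\label{main}
Assume \ref{H1}--\ref{H4} of Section \ref{sec:model}.
\begin{enumerate}[label=(\arabic*)]
\item Let $r>3/2$. There is a unique continuous bilinear form $\sC$ on $\cH_r$ such that $\sC(\varphi_z,\varphi_w)=\Gamma(z,w)$ for all $z,w\in\C\setminus\R$. The form $(\varphi,\psi)\mapsto\sC(\varphi,\bar\psi)$ is Hermitian and, for every real-valued $\varphi\in\cH_r$,
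\[
Z_N(\varphi)-\E[Z_N(\varphi)]\Rightarrow\mathcal{N}\big(0,\sC(\varphi,\varphi)\big).
\]
\item Let $r>9/2$. There is a unique continuous linear form $b$ on $\cH_r$ such that $b(\varphi_z)=\beta(z)$ for all $z\in\C\setminus\R$, and $\E[Z_N(\varphi)]\to b(\varphi)$ for every $\varphi\in\cH_r$.
\end{enumerate}
\end{thm}

This contains the main result of Dallaporta and F\'evrier \cite[Theorem 2]{DF}, in which the entries are identically distributed and item (2) requires $r>13/2$.

The proof in \cite{DF} truncates the entries and then treats the bias and the fluctuations by two separate arguments. Its longest part computes the bracket of a martingale. That bracket involves partial sums of products of conditional expectations of resolvent entries, which are evaluated by deleting matrix entries one or two at a time.

Here both items come from one formula. For $\varphi$ a real-valued linear combination of the $\varphi_w$, we show that
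\begin{equation}\label{goal}
\E\big[e^{itZ_N(\varphi)}Z_N(\varphi_z)\big]=\big(\beta(z)+it\,\sC(\varphi_z,\varphi)\big)\,\E\big[e^{itZ_N(\varphi)}\big]+o(1).
\end{equation}
At $t=0$ this is the convergence of the bias. For general $t$ it yields the differential equation of a Gaussian characteristic function. Two observations keep the proof of \eqref{goal} short. First, the effect of one column of $W_N$ on each quantity involved is \emph{exactly} a linear combination of centred quadratic forms in that column, with bounded random coefficients. H\"older's inequality replaces these coefficients by their limits, so no remainder requires higher moments or truncation. Second, the covariance of the quadratic forms involves only full traces, and the Schur complement formula gives a scalar linear equation for each of them.

The closest argument is that of Shcherbina \cite{Shcherbina}, who treated the centred statistics of real symmetric Wigner matrices with $D_N=0$. From her work we take the removal of one column from the characteristic function, the decomposition behind the variance bound, and the passage to $\cH_r$, which she traces to \cite{Johansson}. Her truncation, her fourth moment bound for the trace and her fourth order expansion of the Schur complement are not needed here. Reading the mean and the variance from one equation under a tilted measure is Johansson's idea for invariant ensembles \cite{Johansson}. The use of the Sobolev estimate for the bias is due to \cite{DF}. Our a priori bound on the bias is a sharper version of the one given there, whose distinction of two cases goes back to \cite{HT}.

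Section \ref{sec:model} lists the assumptions and Section \ref{sec:prelim} the classical tools. Sections \ref{sec:concentration} and \ref{sec:bias} bound the variance and the mean of $Z_N(\varphi_z)$. Formula \eqref{goal} is proved in Section \ref{sec:clt}, and Theorem \ref{main} follows by density in Section \ref{sec:extension}.

\section{Presentation of the model}\label{sec:model}

Let $X_N=W_N+D_N$, where $W_N=(W_{ij})$ is an $N\times N$ random Hermitian matrix. Write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. We assume that, for some $p>2$:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} the variables $W_{ij}$, $i\le j$, are independent and centred;
\item\label{H2} $\sup_N\max_{i<j}\sqrt N\|W_{ij}\|_{2p}<\infty$, and the quantities
\[
\sigma_N^2:=\E|W_{ij}|^2,\qquad \tau_N:=\E[W_{ij}^2],\qquad \kappa_N:=\E|W_{ij}|^4-2\sigma_N^4-\tau_N^2
\]
are real, are the same for all $i<j$, and satisfy $N\sigma_N^2\to\sigma^2>0$, $N\tau_N\to\tau$, $N^2\kappa_N\to\kappa$;
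\item\label{H3} $\sup_N\max_i\sqrt N\|W_{ii}\|_p<\infty$, the variance $s_N^2:=\E[W_{ii}^2]$ is the same for all $i$, and $Ns_N^2\to s^2$;
\item\label{H4} $D_N=\operatorname{diag}(d_1,\dots,d_N)$ is deterministic and real, and $\nu_N:=N^{-1}\sum_k\delta_{d_k}$ converges weakly to a probability measure $\nu_\infty$.
\end{enumerate}
The assumptions of \cite{DF} imply these, with $p=2(1+\varepsilon)$. Note that $|\tau|\le\sigma^2$.

Throughout, $N$ is so large that $N\sigma_N^2\ge\sigma^2/2$. The points $z=x+iy$ and $w$ lie in $\C\setminus\R$. An omitted argument is always $z$, and a prime denotes a derivative. Constants $C$ do not depend on $N$, $k$ or $z$. The symbols $O$ and $o$ refer to $N\to\infty$ with $z,w$ fixed, and are uniform in the index $k\in\{1,\dots,N\}$. We set
\[
R(z):=(z-X_N)^{-1},\qquad g_k(z):=\frac1{\omega_N(z)-d_k},\qquad T(z):=Z_N(\varphi_z)=\sum_{k=1}^N(R_{kk}-g_k).
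\]
Both $\|R\|$ and $|g_k|$ are at most $1/|y|$. Finally, $\E_k$ denotes integration over the $k$-th column of $W_N$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Linear algebra}

Delete the $k$-th row and column of $X_N$, take the resolvent, and insert a zero row and a zero column in position $k$. Call the result $R^{(k)}$. Let $c_k$ be the $k$-th column of $W_N$ with its $k$-th entry replaced by $0$. Define the Schur complement, its mean and its fluctuation by
\begin{align*}
S_k&:=z-d_k-W_{kk}-c_k^*R^{(k)}c_k,\\
A_k&:=\E_k[S_k]=z-d_k-\sigma_N^2\Tr R^{(k)},\\
\xi_k&:=A_k-S_k=W_{kk}+c_k^*R^{(k)}c_k-\sigma_N^2\Tr R^{(k)}.
\end{align*}
With $e_k$ the $k$-th basis vector, block inversion reads
\begin{equation}\label{schur}
R=R^{(k)}+S_k^{-1}\,(e_k+R^{(k)}c_k)(e_k^*+c_k^*R^{(k)}).
\end{equation}
Since $S_k'=1+c_k^*(R^{(k)})^2c_k$, it follows that
\begin{equation}\label{schur2}
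R_{kk}=\frac1{S_k}=\frac1{A_k}+\frac{R_{kk}}{A_k}\,\xi_k,\qquad \Tr R=\Tr R^{(k)}+\frac{S_k'}{S_k}.
\end{equation}
Consequently $T-\Delta_k$ does not depend on the $k$-th column of $W_N$, where
\begin{equation}\label{Delta}
\Delta_k:=\frac{S_k'}{S_k}-\frac{A_k'}{A_k}=\frac{S_k'}{S_kA_k}\,\xi_k-\frac1{A_k}\,\xi_k'.
\end{equation}
The next lemma applies to $S_k$ and $A_k$, by the spectral theorem. It shows that the coefficients of $\xi_k$ and $\xi_k'$ in \eqref{schur2} and \eqref{Delta} are bounded.

\begin{lem}\label{lem:F}
Let $F(z)=z-a-G_m(z)$, with $a\in\R$ and $m$ a finite positive measure on $\R$. Then
\[
\Big|\frac1F\Big|\le\frac1{|y|},\qquad \Big|\frac{F'}F\Big|\le\frac1{|y|},\qquad \int_\R\Big|\im\frac1{F(x+iy)}\Big|\,dx=\pi .
\]
\end{lem}

\begin{proof}
The two bounds follow from $y^{-1}\im F=1+\int|z-\lambda|^{-2}m(d\lambda)\ge\max(1,|F'|)$. An analytic map $G$ from the upper to the lower half-plane with $iyG(iy)\to1$ as $y\to+\infty$ is the Stieltjes transform of a probability measure \cite[Chapter 3]{MingoSpeicher}. This applies to $G=1/F$, and integrating the Poisson kernel gives the last claim.
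\end{proof}

\subsection{Two classical inequalities}

Let $F$ be a square integrable function of independent random vectors $\zeta_1,\dots,\zeta_N$, and let $F_k$ be any square integrable function of $(\zeta_j)_{j\ne k}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{ES}
\Var F:=\E|F-\E F|^2\le\sum_k\E|F-F_k|^2 .
\end{equation}
For martingale differences $m_i$ and $p\ge2$, Burkholder's square function inequality \cite{Burkholder}, followed by Minkowski's inequality, gives
\begin{equation}\label{Burk}
\Big\|\sum_im_i\Big\|_p^2\le C_p\sum_i\|m_i\|_p^2 .
\end{equation}
Both extend to complex variables by taking real and imaginary parts.

\subsection{Analytic subordination}\label{sec:subordination}

By definition, $\omega_N+\sigma_N^2\sum_kg_k=z$. Taking imaginary parts and then applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{stab}
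\sigma_N^2\sum_k|g_k|^2=1-\frac{y}{\im\omega_N}<1,\qquad |\omega_N-z|\le\sqrt{N\sigma_N^2}\le C .
\end{equation}
In the same way, any solution $u$ of $u+\sigma^2G_{\nu_\infty}(u)=z$ in the half-plane of $z$ satisfies $\sigma^2\int|u-\lambda|^{-2}\nu_\infty(d\lambda)<1$. One such solution is $\omega(z)$, so
\begin{equation}\label{Ismall}
|\tau I(z,w)|\le\sigma^2|I(z,w)|<1 .
\end{equation}
Any limit point $u$ of the bounded sequence $\omega_N(z)$ is also such a solution. Subtracting the two equations gives
\[
(u-\omega)\Big(1-\sigma^2\int\frac{\nu_\infty(d\lambda)}{(u-\lambda)(\omega-\lambda)}\Big)=0,
\]
and the second factor is nonzero by the Cauchy--Schwarz inequality. Hence $\omega_N\to\omega$ pointwise, and by \ref{H4}
\begin{equation}\label{averages}
\begin{aligned}
\frac1N\sum_kg_k(z)g_k(w)&\to I(z,w),\\
\frac1N\sum_kg_k(z)^2g_k(w)&\to J(z,w):=\int\frac{\nu_\infty(d\lambda)}{(\omega(z)-\lambda)^2(\omega(w)-\lambda)} .
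\end{aligned}
\end{equation}

We now put $\beta$ and $\Gamma$ in the form in which they will appear. Clearly $\partial_zI(z,w)=-\omega'(z)J(z,w)$. Differentiating $\omega+\sigma^2G_{\nu_\infty}(\omega)=z$ once and then twice shows that $\omega'\neq0$ and
\begin{equation}\label{omegaprime}
1-\sigma^2I(z,z)=\frac1{\omega'},\qquad \omega'J(z,z)=-\frac{\omega''}{2\sigma^2\omega'^2}.
\end{equation}
Writing $I$ for $I(z,w)$, let
\begin{equation}\label{K}
K(z,w):=\Phi'(I)=s^2+\frac{\sigma^4I}{1-\sigma^2I}+\frac{\tau^2I}{1-\tau I}+\kappa I .
\end{equation}
By \eqref{omegaprime}, the square bracket in \eqref{beta} equals
\[
s^2-\sigma^2-\tau+\frac{\tau}{1-\tau I(z,z)}+\kappa I(z,z)=K(z,z)-\sigma^2\omega'.
\]
Thus \eqref{beta} and \eqref{Gamma} become
\begin{equation}\label{betaGamma}
\beta(z)=\omega'(z)J(z,z)\big(K(z,z)-\sigma^2\omega'(z)\big),\qquad \Gamma(z,w)=-\omega'(z)\,\partial_w\big(J(z,w)K(z,w)\big).
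\end{equation}

\subsection{Properties of $\cH_r$}

Let $\cL$ be the complex linear span of the functions $\varphi_z$, $z\in\C\setminus\R$. The first part of the next lemma appears in \cite{BGEM}. The second is a deterministic form of \cite[Proposition 1]{Shcherbina}.

\begin{lem}\label{lem:sobolev}
Let $r>1/2$. Then $\cL$ is a dense subspace of $\cH_r$. Moreover, for every finite real signed measure $m$ and every $\varphi\in\cH_r$,
\[
\Big|\int\varphi\,dm\Big|^2\le C_r\|\varphi\|_{\cH_r}^2\int_0^1y^{2r-1}\int_\R|G_m(x+iy)|^2\,dx\,dy .
\]
\end{lem}

\begin{proof}
For $y>0$ we have $\varphi_z(\lambda)=-i\int_0^\infty e^{itz}e^{-it\lambda}dt$ and $\varphi_{\bar z}=\overline{\varphi_z}$, so $\cL\subset\cH_r$. If $f\in\cH_r$ is orthogonal to all the $\varphi_{\pm iy}$, then the functions $(1+2t)^{2r}\hat f(\pm t)$ on $(0,\infty)$ have vanishing Laplace transforms. Hence $f=0$, which proves density.

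Let $\hat m(t):=\int e^{-it\lambda}m(d\lambda)$, so that $|\hat m|$ is even. The same representation of $\varphi_z$ and Plancherel's theorem give
\[
\int_\R|G_m(x+iy)|^2dx=\pi\int_\R e^{-2|t|y}|\hat m(t)|^2dt .
\]
Restricting the integral to $y\le(1+2|t|)^{-1}$ shows that $\int_0^1y^{2r-1}e^{-2|t|y}dy\ge(2er)^{-1}(1+2|t|)^{-2r}$. It remains to apply the Cauchy--Schwarz inequality to $\int\varphi\,dm=(2\pi)^{-1}\int\hat\varphi(t)\hat m(-t)\,dt$.
\end{proof}

\section{Concentration bounds}\label{sec:concentration}

\subsection{Quadratic forms}

The following facts are standard; compare \cite[Lemma 2.7]{BaiSil}. We write $\|M\|_\HS^2=\Tr M^*M$, and $M^\tp$ for the transpose.

\begin{lem}\label{lem:quad}
Let $M,L$ be deterministic $N\times N$ matrices whose $k$-th rows and columns vanish. Then
\begin{equation}\label{quadp}
\|c_k^*Mc_k-\sigma_N^2\Tr M\|_p+\|c_k^\tp Mc_k-\tau_N\Tr M\|_p\le CN^{-1}\|M\|_\HS,
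\end{equation}
and
\begin{multline}\label{quadcov}
\E\big[(c_k^*Mc_k-\sigma_N^2\Tr M)(c_k^*Lc_k-\sigma_N^2\Tr L)\big]\\
=\sigma_N^4\Tr(ML)+\tau_N^2\Tr(M^\tp L)+\kappa_N\sum_iM_{ii}L_{ii}.
\end{multline}
\end{lem}

\begin{proof}
Let $v_i=W_{ik}$ for $i\ne k$. Since $\tau_N$ is real, $\E[v_i^2]=\tau_N$ both for $i<k$ and for $i>k$. Take $u_i=\bar v_i$ for the first form in \eqref{quadp} and $u_i=v_i$ for the second. The centred form is the sum of the martingale differences
\[
m_i=M_{ii}\big(u_iv_i-\E[u_iv_i]\big)+u_i\sum_{j<i}M_{ij}v_j+v_i\sum_{j<i}M_{ji}u_j .
\]
Independence, \ref{H2} and \eqref{Burk} give $\|m_i\|_p^2\le CN^{-2}\sum_j(|M_{ij}|^2+|M_{ji}|^2)$. A second use of \eqref{Burk} proves \eqref{quadp}. Formula \eqref{quadcov} follows from
\[
\E[\bar v_iv_j\bar v_lv_n]=\sigma_N^4(\delta_{ij}\delta_{ln}+\delta_{in}\delta_{jl})+\tau_N^2\delta_{il}\delta_{jn}+\kappa_N\mathbf{1}_{i=j=l=n}.\qedhere
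\]
\end{proof}

Apply \eqref{quadp}, conditionally on $R^{(k)}$, to $M=R^{(k)}$ and $M=(R^{(k)})^2$, and use \ref{H3}. Since $\|R^{(k)}\|\le1/|y|$ and $y^{-1}\im A_k=1+\sigma_N^2\|R^{(k)}\|_\HS^2$, we obtain
\begin{gather}
\|\xi_k\|_p+\|\xi_k'\|_p=O(N^{-1/2}),\label{xip}\\
\E_k\big[|\xi_k|^2+y^2|\xi_k'|^2\big]\le s_N^2+\frac{C}{N^2}\|R^{(k)}\|_\HS^2\le\frac CN\,\frac{\im A_k}{y}.\label{xi2}
\end{gather}

\subsection{Variance bound}

\begin{prop}\label{prop:var}
For $y>0$, we have $\Var T(z)\le Cy^{-4}$ and $\int_\R\Var T(x+iy)\,dx\le Cy^{-3}$.
\end{prop}

\begin{proof}
By \eqref{Delta} and Lemma \ref{lem:F}, $|\Delta_k|\le(|\xi_k|+y|\xi_k'|)/(y|A_k|)$. Use \eqref{ES} with $\zeta_k=(W_{ik})_{i\le k}$ and $F_k=T-\Delta_k$, and then \eqref{xi2}:
\[
\Var T\le\sum_k\E|\Delta_k|^2\le\frac{C}{Ny^3}\sum_k\E\,\frac{\im A_k}{|A_k|^2}=\frac{C}{Ny^3}\sum_k\E\Big|\im\frac1{A_k}\Big| .
\]
Both claims now follow from Lemma \ref{lem:F}.
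\end{proof}

\section{Bound on the bias}\label{sec:bias}

Only an upper bound is needed at this stage. The limit of the bias will come out of Section \ref{sec:clt}.

\begin{prop}\label{prop:bias}
For each $z\in\C\setminus\R$, we have $\|T(z)\|_2=O(1)$. Moreover,
\[
\int_\R|\E\,T(x+iy)|^2dx\le Cy^{-9},\qquad 0<y\le1 .
\]
\end{prop}

\begin{proof}
By conjugation we may take $y>0$. Put
\[
\tilde\omega:=z-\sigma_N^2\,\E\Tr R,\qquad h_k:=\frac1{\tilde\omega-d_k},\qquad \tilde\beta:=\sum_k(\E R_{kk}-h_k),\qquad Q:=\frac1N\sum_k|\im h_k| .
\]
We have $\im\tilde\omega\ge y$. Lemma \ref{lem:F}, applied to $\tilde\omega-d_k$, gives $Q\le1/y$ and $\int_\R Q(x+iy)\,dx=\pi$.

We first bound $\tilde\beta$ when $Ny^4\ge1$, in which case also $Ny^2\ge1$. By \eqref{schur2},
\[
\eta_k:=h_k^{-1}-S_k=\xi_k+\sigma_N^2\big(T-\E T-S_k'/S_k\big).
\]
Hence $|\E\eta_k|\le\sigma_N^2/y\le Cy$, and $\E\im A_k=\im\tilde\omega-\im\E\eta_k\le C\im\tilde\omega$. From \eqref{xi2} and Proposition \ref{prop:var} we get
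\[
\E|\eta_k|^2\le C\Big(\frac{\im\tilde\omega}{Ny}+\frac1{N^2y^4}+\frac1{N^2y^2}\Big)\le C\,\frac{\im\tilde\omega}{Ny}.
\]
Take expectations in the identity $R_{kk}-h_k=h_k^2\eta_k+h_k^2R_{kk}\eta_k^2$ and sum over $k$. Since $|h_k|^2\im\tilde\omega=|\im h_k|$, this gives
\begin{equation}\label{tildebeta}
|\tilde\beta|\le\sum_k|h_k|^2\Big(\frac{\sigma_N^2}y+C\,\frac{\im\tilde\omega}{Ny^2}\Big)\le Cy^{-2}Q\le Cy^{-3}.
\end{equation}

Next we pass from $\tilde\beta$ to $\E T$. By \eqref{tildebeta}, there is $C_0\ge1$ such that $\sigma_N^2|\tilde\beta|\le y$ whenever $Ny^4\ge C_0$. In that case, the imaginary part of the identity $\tilde\omega+\sigma_N^2\sum_kh_k=z-\sigma_N^2\tilde\beta$ shows that $\sigma_N^2\sum_k|h_k|^2\le1$. Together with \eqref{stab}, this yields
\[
\Big|1-\sigma_N^2\sum_kg_kh_k\Big|\ge1-\frac{\sigma_N^2}2\sum_k\big(|g_k|^2+|h_k|^2\big)\ge\frac{y}{2\im\omega_N}\ge\frac{y}{2(y+C)} .
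\]
On the other hand $h_k-g_k=\sigma_N^2g_kh_k\,\E T$, so that $(1-\sigma_N^2\sum_kg_kh_k)\,\E T=\tilde\beta$. Therefore
\[
|\E T|\le C(1+y)\,y^{-3}Q\qquad\text{if }Ny^4\ge C_0 .
\]
With Proposition \ref{prop:var}, this proves the first claim. It also bounds the integral by $Cy^{-7}$ when $y\le1$ and $Ny^4\ge C_0$.

Finally, suppose that $Ny^4<C_0$. Jensen's inequality gives $\int|G_\mu(x+iy)|^2dx\le\pi/y$ for every probability measure $\mu$. The integral is then at most $4\pi N^2/y\le4\pi C_0^2\,y^{-9}$.
\end{proof}

\section{Fluctuations of the Stieltjes transform}\label{sec:clt}

\subsection{Deterministic equivalents}

Let $B$ and $\tilde B$ be random variables that may depend on $N$, $k$, $z$ and $w$. We write $B\approx\tilde B$ if
\begin{itemize}
\item $|B|$ and $|\tilde B|$ are bounded by a deterministic constant, uniformly in $N,k$ and locally uniformly in $(z,w)\in(\C\setminus\R)^2$;
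\item $\max_k\E|B-\tilde B|\to0$ for each $(z,w)$.
\end{itemize}
This relation is preserved by sums, products and averages over $k$. For analytic functions it is also preserved by differentiation, by Cauchy's formula and dominated convergence. For example, $\omega_N\approx\omega$ and hence $\omega_N'\approx\omega'$. If $B\approx\tilde B$, then $B-\tilde B$ tends to $0$ in every $L^q$ with $q<\infty$. So H\"older's inequality gives the replacement rule
\begin{equation}\label{rule}
B\approx\tilde B\ \text{ and }\ \|\zeta\|_q=O(1)\text{ for some }q>1\quad\Longrightarrow\quad\E[B\zeta]=\E[\tilde B\zeta]+o(1).
\end{equation}

\begin{lem}\label{lem:diag}
We have $R_{kk}\approx A_k^{-1}\approx g_k$, $\ S_k'/S_k\approx\omega'g_k$, and $S_k'/(S_kA_k)\approx-g_k'$.
\end{lem}

\begin{proof}
By \eqref{schur2},
\begin{equation}\label{Aomega}
\omega_N-d_k-A_k=\sigma_N^2\big(T-S_k'/S_k\big),
\end{equation}
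which is $O(1/N)$ in $L^2$ by Proposition \ref{prop:bias}. Thus $A_k+d_k\approx\omega_N$. It follows that $A_k'\approx\omega'$ and, after multiplication of the difference by $g_k/A_k$, that $A_k^{-1}\approx g_k$. By \eqref{schur2}, \eqref{Delta} and \eqref{xip}, we have $R_{kk}\approx A_k^{-1}$ and $S_k'/S_k\approx A_k'/A_k$. The last claim follows from $g_k'=-\omega_N'g_k^2$.
\end{proof}

\begin{lem}\label{lem:K}
We have $K_k(z,w):=N\,\E_k[\xi_k(z)\xi_k(w)]\approx K(z,w)$.
\end{lem}

\begin{proof}
Set
\[
U_1:=\frac1N\Tr\big(R(z)R(w)\big),\qquad U_2:=\frac1N\Tr\big(R(z)^\tp R(w)\big),\qquad U_3:=\frac1N\sum_iR_{ii}(z)R_{ii}(w).
\]
By \eqref{schur}, the matrix $R-R^{(k)}$ has rank one, and its norm is at most $2/|y|$. Replacing $R$ by $R^{(k)}$ therefore changes each $U_j$ by $O(1/N)$, and \eqref{quadcov} gives
\[
K_k\approx s^2+\sigma^4U_1+\tau^2U_2+\kappa U_3 .
\]
Lemma \ref{lem:diag} and \eqref{averages} show that $U_3\approx I$. Reading the $k$-th row and column of $R$ from \eqref{schur}, we find
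\begin{align*}
\big(R(z)R(w)\big)_{kk}&=R_{kk}(z)R_{kk}(w)\big(1+c_k^*R^{(k)}(z)R^{(k)}(w)c_k\big)\approx g_k(z)g_k(w)(1+\sigma^2U_1),\\
\big(R(z)^\tp R(w)\big)_{kk}&=R_{kk}(z)R_{kk}(w)\big(1+c_k^\tp R^{(k)}(z)^\tp R^{(k)}(w)c_k\big)\approx g_k(z)g_k(w)(1+\tau U_2),
\end{align*}
where we used \eqref{quadp} and Lemma \ref{lem:diag}. Averaging over $k$ yields $U_1\approx I\,(1+\sigma^2U_1)$ and $U_2\approx I\,(1+\tau U_2)$. By \eqref{Ismall}, $U_1\approx I/(1-\sigma^2I)$ and $U_2\approx I/(1-\tau I)$. Comparison with \eqref{K} ends the proof.
\end{proof}

\subsection{The main identity}

The functions $\varphi_z$ have distinct poles, so they are linearly independent. The formulas $b(\varphi_z):=\beta(z)$ and $\sC(\varphi_z,\varphi_w):=\Gamma(z,w)$ thus define a linear form and a symmetric bilinear form on $\cL$.

Fix a real-valued $\varphi=\sum_j\alpha_j\varphi_{w_j}\in\cL$, with distinct $w_j$ and nonzero $\alpha_j$. By linear independence, the set of pairs $(\alpha_j,w_j)$ is invariant under conjugation. The functions $\beta$, $\Gamma$ and $\Delta_k$ commute with conjugation. Hence $b$ and $\sC$ are real on real-valued functions, and
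\[
\delta_k:=\sum_j\alpha_j\Delta_k(w_j)
\]
is real.

\begin{prop}\label{prop:loop}
Let $t\in\R$ and $Y:=e^{itZ_N(\varphi)}$. For every $z\in\C\setminus\R$,
\[
\E[Y\,T(z)]=\big(\beta(z)+it\,\sC(\varphi_z,\varphi)\big)\,\E Y+o(1).
\]
\end{prop}

\begin{proof}
We have $R_{kk}-g_k=g_kR_{kk}(g_k^{-1}-S_k)$, and $g_k^{-1}-S_k=\xi_k+\sigma_N^2(T-S_k'/S_k)$ by \eqref{Aomega}. Summing over $k$ gives the exact identity
\[
\Big(1-\sigma_N^2\sum_kg_kR_{kk}\Big)T=\sum_kg_kR_{kk}\,\xi_k-\sigma_N^2\sum_kg_kR_{kk}\frac{S_k'}{S_k}.
\]
By Lemma \ref{lem:diag}, \eqref{averages} and \eqref{omegaprime},
\[
1-\sigma_N^2\sum_kg_kR_{kk}\approx\frac1{\omega'},\qquad \sigma_N^2\sum_kg_kR_{kk}\frac{S_k'}{S_k}\approx\sigma^2\omega'J(z,z).
\]
Multiply the identity by $Y$ and take expectations. Since $\|T\|_2=O(1)$, the rule \eqref{rule} gives
\begin{equation}\label{loop}
\frac{\E[YT]}{\omega'}=\sum_kg_k\,\E[YR_{kk}\xi_k]-\sigma^2\omega'J(z,z)\,\E Y+o(1).
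\end{equation}

To compute $\E[YR_{kk}\xi_k]$, let $Y_k:=Ye^{-it\delta_k}$. This variable has modulus one and does not depend on the $k$-th column of $W_N$. We have
\[
Y-Y_k=it\,\theta_k\delta_k,\qquad \theta_k:=Y_k\int_0^1e^{iut\delta_k}\,du,
\]
and $\theta_k\approx Y_k\approx Y$ because $\|\delta_k\|_p=O(N^{-1/2})$. By \eqref{schur2},
\[
YR_{kk}=\frac{Y_k}{A_k}+\frac{Y_kR_{kk}}{A_k}\,\xi_k+it\,\theta_kR_{kk}\,\delta_k .
\]
Multiply by $N\xi_k$ and take expectations. The first term contributes nothing, since $\E_k[\xi_k]=0$. Inserting \eqref{Delta}, we obtain
\begin{align*}
N\,\E[YR_{kk}\xi_k]={}&\E\Big[\frac{Y_kR_{kk}}{A_k}\,N\xi_k(z)^2\Big]\\
&+it\sum_j\alpha_j\,\E\Big[\theta_kR_{kk}\Big(\frac{S_k'(w_j)}{S_k(w_j)A_k(w_j)}\,N\xi_k(z)\xi_k(w_j)-\frac{N\xi_k(z)\xi_k'(w_j)}{A_k(w_j)}\Big)\Big].
\end{align*}
By \eqref{xip}, the products $N\xi_k(z)\xi_k(w)$ and $N\xi_k(z)\xi_k'(w)$ are bounded in $L^{p/2}$, and $p/2>1$. By \eqref{rule}, we may replace $\theta_k$ by $Y_k$, and the coefficients $R_{kk}$, $A_k^{-1}$, $S_k'/(S_kA_k)$ by their equivalents from Lemma \ref{lem:diag}. After this, only the products depend on the $k$-th column. Applying $\E_k$ to them gives
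\[
N\,\E[YR_{kk}\xi_k]=\E\Big[Y_k\Big(g_k(z)^2K_k(z,z)-it\sum_j\alpha_j\,\partial_w\big(g_k(z)g_k(w)K_k(z,w)\big)\big|_{w=w_j}\Big)\Big]+o(1).
\]
By Lemma \ref{lem:K}, $K_k\approx K$ and $\partial_wK_k\approx\partial_wK$. So we may replace $K_k$ by $K$, and then $Y_k$ by $Y$. Multiply by $g_k(z)/N$, sum over $k$, and use \eqref{averages} together with its derivative in $w$:
\[
\sum_kg_k\,\E[YR_{kk}\xi_k]=\Big(J(z,z)K(z,z)-it\sum_j\alpha_j\,\partial_w(JK)(z,w_j)\Big)\E Y+o(1).
\]
Substituting this into \eqref{loop} and comparing with \eqref{betaGamma} proves the proposition.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:L}
For every $\varphi\in\cL$, $\E[Z_N(\varphi)]\to b(\varphi)$. If $\varphi$ is real-valued, then $V:=\sC(\varphi,\varphi)\ge0$ and $Z_N(\varphi)-\E[Z_N(\varphi)]\Rightarrow\mathcal{N}(0,V)$.
\end{prop}

\begin{proof}
The first claim follows by linearity from Proposition \ref{prop:loop} with $t=0$. For real-valued $\varphi$, let $f_N(t):=\E[e^{itZ_N(\varphi)}]$. Proposition \ref{prop:loop} gives
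\[
f_N'(t)=i\sum_j\alpha_j\,\E\big[e^{itZ_N(\varphi)}T(w_j)\big]=\big(ib(\varphi)-tV\big)f_N(t)+\epsilon_N(t),
\]
where $\epsilon_N(t)\to0$ for each $t$. Since $\|Z_N(\varphi)\|_2=O(1)$, the functions $\epsilon_N$ are uniformly bounded on bounded intervals. By dominated convergence,
\[
e^{-itb(\varphi)+t^2V/2}f_N(t)=1+\int_0^te^{-iub(\varphi)+u^2V/2}\epsilon_N(u)\,du\longrightarrow1 .
\]
As $|f_N|\le1$, we have $V\ge0$. L\'evy's theorem gives $Z_N(\varphi)\Rightarrow\mathcal{N}(b(\varphi),V)$, and we subtract the mean using the first claim.
\end{proof}

\section{Fluctuations of linear spectral statistics}\label{sec:extension}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{lem:sobolev} to $m=N(\mu_N-\E\mu_N)$, take expectations and use Proposition \ref{prop:var}. Then apply it to $m=N(\E\mu_N-\rho_N)$ and use Proposition \ref{prop:bias}. The resulting integrals are $\int_0^1y^{2r-4}dy$ and $\int_0^1y^{2r-10}dy$, so that, uniformly in $N$,
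\begin{align}
\Var Z_N(\varphi)&\le C_r\|\varphi\|_{\cH_r}^2&&\text{if }r>3/2,\label{varH}\\
|\E[Z_N(\varphi)]|&\le C_r\|\varphi\|_{\cH_r}&&\text{if }r>9/2.\label{biasH}
\end{align}

By \eqref{biasH}, the linear forms $\varphi\mapsto\E[Z_N(\varphi)]$ are equicontinuous on $\cH_r$ for $r>9/2$. They converge to $b$ on the dense subspace $\cL$. Hence $b$ has a unique continuous extension to $\cH_r$, and the convergence holds on all of $\cH_r$. This is item (2).

Now let $r>3/2$. For real-valued $\psi\in\cL$, Proposition \ref{prop:L}, Fatou's lemma and \eqref{varH} give $0\le\sC(\psi,\psi)\le C_r\|\psi\|_{\cH_r}^2$. Conjugation preserves $\cL$ and is an isometry of $\cH_r$. By polarization and decomposition into real and imaginary parts, $\sC$ is therefore bounded on $\cL$, and it extends uniquely to a continuous bilinear form on $\cH_r$. This form is symmetric and is real on real-valued functions, so $(\varphi,\psi)\mapsto\sC(\varphi,\bar\psi)$ is Hermitian.

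Finally, let $\varphi\in\cH_r$ and $\psi\in\cL$ be real-valued. By \eqref{varH} applied to $\varphi-\psi$, and by Proposition \ref{prop:L},
\[
\limsup_{N\to\infty}\Big|\E\big[e^{it(Z_N(\varphi)-\E[Z_N(\varphi)])}\big]-e^{-t^2\sC(\psi,\psi)/2}\Big|\le C_r^{1/2}\,|t|\,\|\varphi-\psi\|_{\cH_r}.
\]
Taking real parts of approximations of $\varphi$ in $\cL$, we may let $\psi$ tend to $\varphi$. This proves item (1).
\end{proof}

\end{document}
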